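\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ddbar}{\bar\partial}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ree}{Re}

\title[Hyperbolicity, finite type and subellipticity: a short proof]
{A short proof that hyperbolicity, finite type, and\\ subellipticity
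are equivalent on $\C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Sarkar. For a smoothly
bounded $\C$-convex domain in $\C^n$, $n\ge2$, the theorem says that Gromov
hyperbolicity of the Kobayashi distance, finite D'Angelo type and
subellipticity of the $\ddbar$-Neumann problem on $(0,1)$-forms are equivalent,
and that every gain below the reciprocal of the maximal type is then reached in
every degree. We obtain both geometric implications directly from the inequality
for Gromov products. We obtain both analytic implications from one explicit
holomorphic function, made from square roots of $n$ affine functions. No Bergman
kernel, boundary regularity theory or special criterion for hyperbolicity is
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

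On a smoothly bounded pseudoconvex domain, the $\ddbar$-Neumann problem is
subelliptic exactly when the boundary has finite type. This is the content of
two deep papers of Catlin \cite{Cat83,Cat87}. On a smoothly bounded convex
domain, finite type is also equivalent to Gromov hyperbolicity of the Kobayashi
distance, as Zimmer showed in \cite{Zim16}. Sarkar \cite{Sar26} recently proved
that all three conditions agree on $\C$-convex domains, and obtained the sharp
range of gains up to its endpoint. That proof passes through a general theory of
collar metrics and of estimates on nonsmooth domains. Our aim is to prove the
same theorem directly, from a few textbook facts.

\subsection{The main theorem}
A domain $\Omega\subset\C^n$ is called \emph{$\C$-convex} when each of its
nonempty sections by a complex line is connected and simply connected. The
Kobayashi--Royden metric $\kappa_\Omega$ is normalized so that
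$\kappa_\D(0;1)=1$ on the unit disc $\D$, and its integrated form is the
Kobayashi distance $k_\Omega$. If $\rho$ is a smooth defining function, the
\emph{D'Angelo type} at a boundary point $p$ is
\[
 \Delta_1(\partial\Omega,p)=\sup_\gamma
 \frac{\ord_0(\rho\circ\gamma)}{\ord_0(\gamma-p)},
\]
the supremum being over nonconstant holomorphic germs
$\gamma:(\C,0)\to(\C^n,p)$. \emph{Finite type} means that this number is finite
at each boundary point.

Let $\mathcal V_q$ be the space of square-integrable $(0,q)$-forms on $\Omega$
lying in $\Dom\ddbar\cap\Dom\ddbar^*$, and let
$Q(u)=\|\ddbar u\|_2^2+\|\ddbar^*u\|_2^2$. Let $H^s(\Omega)$ be the space of
restrictions of $H^s(\R^{2n})$, with the quotient norm. By a \emph{subelliptic
estimate of gain $s$ in degree $q$} we mean the bound
\[
 \|u\|_{H^s(\Omega)}^2\le C\bigl(Q(u)+\|u\|_2^2\bigr),\qquad u\in\mathcal V_q.
\]

\begin{theorem}[{Sarkar \cite[Theorem~1.1]{Sar26}}]\label{thm:main}
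For a bounded $\C$-convex domain $\Omega\subset\C^n$, $n\ge2$, with $C^\infty$
boundary, each of the following statements implies the other two.
\begin{enumerate}
\item The metric space $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\item The boundary of $\Omega$ has finite type.
\item For some $s>0$ there is a subelliptic estimate of gain $s$ in degree one.
\end{enumerate}
In that case $M=\max_{p\in\partial\Omega}\Delta_1(\partial\Omega,p)$ exists, and
there is a subelliptic estimate of gain $s$ in degree $q$ whenever $0<s<1/M$ and
$1\le q\le n$.
\end{theorem}

\subsection{The directional norm}
Let $r_\Omega(z;v)$ be the radius of the largest disc in $\Omega$ that is
centered at $z$ and lies in the line $z+\C v$. We put
\[
 N_z(v)=|v|/r_\Omega(z;v),\qquad N_z(0)=0,\qquad
 \delta(z)=\dist(z,\partial\Omega).
\]
As in \cite{Sar26}, the three conditions are linked through the \emph{power
bound with exponent $\alpha>0$},
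\begin{equation}\label{eq:power}
 |v|\le C\delta(z)^\alpha N_z(v),\qquad z\in\Omega,\quad v\in\C^n.
\end{equation}
It is equivalent to finite type, and one can take $\alpha=1/M$. The remaining
four implications are proved as follows.

For (ii)$\Rightarrow$(i), we replace $N$ by a comparable metric in which the
vertical and horizontal lengths of a curve add exactly. Moving two almost
shortest curves to a common depth then gives the inequality for Gromov products.
For (i)$\Rightarrow$(ii), we apply that inequality once, to a base point and to
three points on a radius of a disc parallel to the complex tangent space.

For the analytic implications, we construct for each $w\in\Omega$ a holomorphic
function $H_w$ which has modulus at least one on the unit ball of $N_w$ about
$w$ and decays like $1/N_w(z-w)$. A finite maximum of the functions $\log|H_w|$,
each translated and increased by a quadratic term, is a bounded weight with large
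Hessian. This gives (ii)$\Rightarrow$(iii). Pairing a power of $H_w$ with a bump
function on the same unit ball gives (iii)$\Rightarrow$(ii).

The outside facts that we use are Results~\ref{res:cconvex},
\ref{res:hyperbolic} and~\ref{res:basic} below, together with the theorems of
Koebe and Hopf--Rinow and the Sobolev embedding theorem.

\subsection{Relation to earlier work}
The closest work is \cite{Sar26}. Sections~\ref{sec:norm} and~\ref{sec:lines}
below contain no new statements. They give streamlined proofs of what we need
from \cite[Sections~2--5]{Sar26}, which in turn builds on
Nikolov--Pflug--Zwonek \cite{NPZ11} and Wang--Zimmer \cite{WZ24}. That lines
suffice to compute the type is due to McNeal \cite{McN92} and Boas--Straube
\cite{BS92} for convex domains, and is in \cite{NPZ11} for $\C$-convex ones.

The simplification lies in the four implications. In \cite{Sar26},
hyperbolicity comes from the expanding-collar theorem of \cite{WZ24}, which is
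proved through a linear isoperimetric inequality. Guo and Wang \cite{GW26} have
since given another proof of that criterion. They also move curves to a fixed
depth, and then appeal to the Bonk--Heinonen--Koskela theorem on uniform spaces.
We need neither theorem. Our argument is related to the hyperbolic cones of
Bonk--Schramm \cite{BoS00} and Balogh--Bonk \cite{BB00}, and the device of adding
vertical and horizontal lengths is used for warped products in
\cite[Section~7]{KKSS25}. For the converse, \cite{Sar26} constructs
quadrilaterals with quasigeodesic sides, where we use a single geodesic. The
normal splitting and the choice of the base point in Section~\ref{sec:gromov}
are taken from \cite{Sar26}.

The subelliptic estimates of \cite{Sar26} rest on the bounds of \cite{NPZ11} for
the Bergman kernel and metric, on a gradient bound for the logarithm of the
kernel, and on an extension of Straube's method \cite{Str97} by exhaustion and
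harmonic decomposition. The converse there uses Kohn--Nirenberg regularity and a
fractional Hardy inequality. None of this is needed here. We do keep several
older ideas. Bounded weights with large Hessian on a boundary strip are due to
Catlin \cite{Cat87}. Building them from functions of peak type goes back to
Sibony \cite{Sib87} and Forn\ae ss--Sibony \cite{FoS89}, and other constructions
on convex and lineally convex domains are in \cite{CD14,Zim22}. Functions of $n$
supporting affine forms are used in \cite{NPZ11}, and our choice of these forms
is Auerbach's lemma. Testing an estimate on a concentrated holomorphic function
times a constant form is the method of \cite{Cat83,FS98,Sar26}.

The paper \cite{Sar26} also contains many results on nonsmooth domains. We do
not reprove those.

\subsection{Plan of the paper}
Part~\ref{part:geometry} develops the directional norm and relates it to finite
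type and to hyperbolicity. Part~\ref{part:analysis} constructs $H_w$ and derives
the subelliptic estimates. Part~\ref{part:three} treats the converse and
assembles the proof of Theorem~\ref{thm:main}.

\part{The directional norm and Gromov hyperbolicity}\label{part:geometry}

\section{Complex supports and the directional norm}\label{sec:norm}

In this section, we describe $N_z$ by means of the complex hyperplanes that
avoid $\Omega$, and we find some of its geodesics. From now on $\Omega$ is as in
Theorem~\ref{thm:main}. Constants $c,C>0$, and those implicit in $\asymp$ and
$O(1)$, never depend on the points, vectors, depths or forms under consideration.

Let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and
let $\pi$ be the nearest-point projection onto $\partial\Omega$. For
$p\in\partial\Omega$, let $\nu(p)$ be the outward unit normal, and put
\[
 p_r=p-r\nu(p),\qquad \varphi_p(z)=\ip{z-p}{\nu(p)},\qquad
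 T_p=\{v:\ip v{\nu(p)}=0\}.
\]
The product is Hermitian and linear in its first entry. Fix $0<r_1<1$ so small
that $\{|\rho|<4r_1\}$ is a tubular neighborhood on which $\rho$ and $\pi$ are
smooth, and that the derivative of $\rho$ along $\nu(p)$ lies in $[\frac12,1]$
on the ball $B(p,4r_1)$, for every $p$. Then $\delta(p_r)=r$ for $0<r\le r_1$,
and
\begin{equation}\label{eq:push}
 \rho(z)-r\le\rho\bigl(z-r\nu(p)\bigr)\le\rho(z)-r/2,
 \qquad |z-p|\le2r_1,\quad 0\le r\le r_1.
\end{equation}

\begin{result}[{\cite[Theorems~2.3.6 and~2.3.9]{APS04}}]\label{res:cconvex}
A nonzero complex linear form maps a $\C$-convex domain onto a simply connected
domain. Each point outside a $\C$-convex domain belongs to a complex affine
hyperplane which avoids the domain.
\end{result}

At $p\in\partial\Omega$ this hyperplane must be $p+T_p$, because any other
complex hyperplane through $p$ crosses the boundary transversally. Hence
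$\rho\ge0$ on $p+T_p$. In particular, the Levi form is nonnegative and $\Omega$
is pseudoconvex. It also follows that
\begin{equation}\label{eq:delta}
 \delta(z)\le|\varphi_p(z)|\quad(z\in\Omega),\qquad
 \text{with equality if $p$ is a boundary point nearest to $z$.}
\end{equation}
For $w\in\Omega$, let $A_w$ be the set of complex linear forms $a$ such that
$a(z-w)\ne1$ for all $z\in\Omega$. It is closed because $\Omega$ is open, and
its elements have norm at most $1/\delta(w)$. So it is compact.

\begin{lemma}[Dual description]\label{lem:norm}
We have $N_w(v)=\max_{a\in A_w}|a(v)|$. Thus $N_w$ is a complex norm, and for
$w,z\in\Omega$ and $p\in\partial\Omega$,
\begin{gather}
 \max\Bigl\{\frac{|v|}{\diam\Omega},\frac{|\ip v{\nu(p)}|}{|\varphi_p(w)|}\Bigr\}
 \le N_w(v)\le\frac{|v|}{\delta(w)},\label{eq:bounds}\\
 \delta(z)\le\delta(w)\bigl(1+N_w(z-w)\bigr),\label{eq:growth}\\
 \tfrac14N_w(v)\le\kappa_\Omega(w;v)\le N_w(v).\label{eq:koebe}
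\end{gather}
\end{lemma}

\begin{proof}
If $a\in A_w$ and $a(v)\ne0$, then $w+v/a(v)\notin\Omega$, so
$N_w(v)\ge|a(v)|$. For each $p\in\partial\Omega$, the form
$a_p=-\ip{\cdot}{\nu(p)}/\varphi_p(w)$ belongs to $A_w$. If $p=w+\zeta v$ is
nearest to $w$ among the boundary points of the line $w+\C v$, then
$|a_p(v)|=1/|\zeta|=N_w(v)$. This proves the formula. Together with
$\delta(w)\le r_\Omega(w;v)\le\diam\Omega$, it gives \eqref{eq:bounds}. Taking
$p$ nearest to $w$ in $\partial\Omega$, we get
$\delta(z)\le|\varphi_p(z)|=\delta(w)|1-a_p(z-w)|$, whence \eqref{eq:growth}.

Affine discs give the upper bound in \eqref{eq:koebe}. For $0\ne a\in A_w$, the
domain $D=a(\Omega-w)$ is simply connected and omits $1$. Koebe's one-quarter
theorem gives $\kappa_\Omega(w;v)\ge\kappa_D(0;a(v))\ge|a(v)|/4$.
\end{proof}

We shall often use the following case of \eqref{eq:bounds}:
\begin{equation}\label{eq:normal}
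 N_{p_r}\bigl(\ip v{\nu(p)}\nu(p)\bigr)=|\ip v{\nu(p)}|/r\le N_{p_r}(v),
 \qquad 0<r\le r_1.
\end{equation}
The function $N$ is upper semicontinuous, since $\Omega$ is open. Let $d$ be the
distance obtained by integrating it along piecewise $C^1$ curves. By
\eqref{eq:koebe}, $d/4\le k_\Omega\le d$. Fix a base point $o\in\Omega$ with
$\delta(o)\ge r_1$.

\begin{lemma}[Radii are geodesics]\label{lem:distance}
Let $x\in\Omega$ and $b\in\partial\Omega$ satisfy $|b-x|=r_\Omega(x;b-x)$. Then
$x_\sigma=b+e^{-\sigma}(x-b)$, $\sigma\ge0$, is a unit-speed geodesic for $d$.
Moreover,
\begin{equation}\label{eq:base}
 d(o,z)=-\log\delta(z)+O(1),\qquad z\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, each function $\log|\varphi_p|$ is $1$-Lipschitz for $d$.
Taking $p=b$ gives $d(x_\sigma,x_{\sigma'})\ge|\sigma-\sigma'|$. The disc of
radius $e^{-\sigma}|x-b|$ about $x_\sigma$, in the line through $x$ and $b$,
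lies in $\Omega$. So the speed is at most one, and equality holds.

Taking $p$ nearest to $z$ and using \eqref{eq:delta} gives
$d(o,z)\ge\log(\delta(o)/\delta(z))$. The opposite bound in \eqref{eq:base}
follows from $d(p_r,p_{r_1})=\log(r_1/r)$ and the compactness of
$\{z\in\Omega:\delta(z)\ge r_1\}$.
\end{proof}

By \eqref{eq:base} and \eqref{eq:bounds}, $d$ is proper. Hence every length
metric bi-Lipschitz to $d$ is proper, and is geodesic by the Hopf--Rinow
theorem.

\section{Finite contact of complex lines}\label{sec:lines}

In this section, we show that finite type is equivalent to the power bound. For
$p\in\partial\Omega$ and a unit vector $v\in T_p$, write
\[
 F(R)=\max_{|\zeta|\le R}\rho(p+\zeta v),\qquad \tau(r)=r_\Omega(p_r;v).
\]
Let $L\ge2$ be the supremum of $\ord_0\rho(p+\zeta v)$ over all such pairs
$(p,v)$. The pairs form a compact set, in which those of order at least $l$ form
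a closed subset. Therefore $L=\infty$ only if some pair has infinite order.

\begin{lemma}[Tangential discs]\label{lem:discs}
On the interval $0<r<F(r_1)$, the function $\tau$ is nondecreasing and satisfies
$\tau(r)\le r_1$ and $r/2\le F(\tau(r))\le r$.
\end{lemma}

\begin{proof}
Note that $F(r_1)\le r_1$. Each assertion follows from \eqref{eq:push}. If
$|\zeta|\le r_1$ and $\rho(p+\zeta v)>r$, then $p_r+\zeta v\notin\Omega$, so
$\tau(r)\le r_1$. On the disc $|\zeta|\le\tau(r)$ the maximum of
$\rho(p_r+\zeta v)$ is zero, which gives the bounds for $F(\tau(r))$. Finally,
$\rho(p_r+\zeta v)$ decreases as $r$ increases, so $\tau$ is nondecreasing.
\end{proof}

\begin{proposition}[Comparison of two depths]\label{prop:depths}
If $L<\infty$, there is $0<r_0\le r_1$ such that
\begin{equation}\label{eq:depths}
 N_{p_{r'}}(v)\le C(r/r')^{1/L}N_{p_r}(v),
 \qquad p\in\partial\Omega,\quad v\in\C^n,\quad 0<r\le r'\le r_0.
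\end{equation}
In particular, the power bound holds with exponent $1/L$.
\end{proposition}

\begin{proof}
Suppose first that $v\in T_p$ is a unit vector. Write
\[
 \rho(p+\zeta v)=\sum_{j+k\le L}c_{jk}\zeta^j\bar\zeta^k+O(|\zeta|^{L+1}),
 \qquad J(R)=\sum_{j+k\le L}|c_{jk}|R^{j+k}.
\]
By compactness $J(1)\ge c$, so $J(R)\ge cR^L$ for $R\le1$. All norms on the
polynomials of degree at most $L$ are equivalent. After rescaling, this shows
that the maximum modulus of the Taylor polynomial on $|\zeta|\le R$ is
comparable to $J(R)$. The remainder is negligible for small $R$, and
$\rho(p+\zeta v)\ge0$. Hence $F\asymp J$ on an interval $(0,R_0]$, where
$R_0\le r_1$ does not depend on $(p,v)$. Choose $0<r_0<\inf_{p,v}F(R_0)$. For
$r\le r'\le r_0$, Lemma~\ref{lem:discs} gives $\tau(r)\le\tau(r')<R_0$ and
\[
 r'\le CJ(\tau(r'))\le C\Bigl(\frac{\tau(r')}{\tau(r)}\Bigr)^{L}J(\tau(r))
 \le C\Bigl(\frac{\tau(r')}{\tau(r)}\Bigr)^{L}r.
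\]
This is \eqref{eq:depths} for $v\in T_p$.

In general, write $v=v'+v''$ with $v'\in T_p$ and $v''\in\C\nu(p)$. By
\eqref{eq:normal}, we have $N_{p_r}(v')\le2N_{p_r}(v)$ and
$N_{p_{r'}}(v'')\le(r/r')N_{p_r}(v)$. The triangle inequality now gives
\eqref{eq:depths}. For the last assertion, take $r'=r_0$ and use
$|v|\le(\diam\Omega)N_z(v)$, which also covers the points with $\delta(z)>r_0$.
\end{proof}

\begin{lemma}[Contact of arbitrary curves]\label{lem:type}
The power bound with exponent $\alpha$ implies that
$\Delta_1(\partial\Omega,p)\le1/\alpha$ for all $p\in\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a germ with $\ord_0(\gamma-p)=m$, and suppose that
$|\rho(\gamma(\zeta))|\le B|\zeta|^l$ near zero, where $B>0$ and $l\ge1$. For
small $t>0$, put $r=3B(2t)^l$ and $f(\zeta)=\gamma(t+t\zeta)-r\nu(p)$. By
\eqref{eq:push}, $f$ maps $\D$ into $\Omega$ and $\delta(f(0))\le2r$. By
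\eqref{eq:koebe}, $N_{f(0)}(f'(0))\le4$. Thus \eqref{eq:power} gives
$t|\gamma'(t)|=O(t^{l\alpha})$ as $t\to0$. The left side has exact order $t^m$,
so $l/m\le1/\alpha$.
\end{proof}

\section{Gromov products and finite contact}\label{sec:gromov}

In this section, we prove that $k_\Omega$ is Gromov hyperbolic exactly when
$L<\infty$. The Gromov product of a metric $d$ is
$(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$.

\begin{result}[{\cite[III.H.1.9, III.H.1.21 and III.H.1.22]{BH99}}]
\label{res:hyperbolic}
A geodesic metric space is Gromov hyperbolic if and only if, for some
$\delta_0\ge0$,
\begin{equation}\label{eq:gromov}
 (x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta_0\qquad\text{for all }x,y,z,w.
\end{equation}
It is enough to verify such an inequality for one fixed $w$. If two geodesic
metrics are bi-Lipschitz equivalent and one is hyperbolic, then so is the other.
\end{result}

\begin{proposition}[Finite contact gives hyperbolicity]\label{prop:hyp}
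If $L<\infty$, then $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{proposition}

\begin{proof}
Let $U=\{z\in\Omega:\delta(z)<r_0\}$, and define the \emph{height}
$h=\max\{0,\log(r_0/\delta)\}$. Put
\[
 G_z(v)=|dh_z(v)|+N_z(d\pi_zv)\quad(z\in U),\qquad
 G_z=N_z\quad(z\in\Omega\setminus U).
\]
We first check that $G\asymp N$. Let $z=p_r\in U$ and $X=d\pi_zv$.
Differentiating $z=\pi(z)+\rho(z)\nu(\pi(z))$ gives
\[
 v=X-r\,d\nu_pX+\bigl(\Ree\ip v{\nu(p)}\bigr)\nu(p).
\]
By \eqref{eq:normal}, the last term has $N_z$-norm $|dh_z(v)|\le N_z(v)$. By
\eqref{eq:bounds} and $|X|\le C|v|$, the middle term has $N_z$-norm at most
$C|X|\le C'\min\{N_z(X),N_z(v)\}$. The triangle inequality gives $G\asymp N$.

It therefore suffices to prove \eqref{eq:gromov}, with $w=o$, for the integrated
distance $d_G$ of $G$. The height is $1$-Lipschitz for $d_G$, and the $G$-length
of a normal segment in $U$ is the difference of the heights of its ends. Hence
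$d_G(o,\cdot)=h+O(1)$, and the Gromov products of $d_G$ satisfy
\begin{equation}\label{eq:product}
 2(x|y)_o=h(x)+h(y)-d_G(x,y)+O(1).
\end{equation}
Let $\gamma$ join $x$ to $z$ with $G$-length at most $d_G(x,z)+1$. Let
$b=\min h\circ\gamma$, and let $\Lambda$ be the integral of
$N_\gamma((\pi\circ\gamma)')$ over the part of $\gamma$ in $U$. The $G$-length
of $\gamma$ is at least $(h(x)-b)+(h(z)-b)+\Lambda$. So \eqref{eq:product} gives
a constant $C_0$ with
\[
 (x|z)_o\le b-\Lambda/2+C_0.
\]
Now let $y$ be a third point, and put $t=\min\{(x|z)_o,(z|y)_o\}-C_0$. We must
show that $(x|y)_o\ge t-C$. This is clear if $t\le0$, so assume that $t>0$. Then
$b\ge t+\Lambda/2>0$, and $\gamma$ lies in $U$. Slide each point of $\gamma$
along its normal to height $t$. This does not change $\pi\circ\gamma$. By
\eqref{eq:depths}, the new curve has $G$-length at most
\[
 Ce^{-(b-t)/L}\Lambda\le C\Lambda e^{-\Lambda/(2L)}\le2LC.
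\]
Do the same with a curve from $z$ to $y$. The two new curves meet on the normal
through $z$. Adding the normal segments from $x$ and from $y$ to height $t$, we
get $d_G(x,y)\le(h(x)-t)+(h(y)-t)+4LC$. By \eqref{eq:product}, this is the
required inequality.
\end{proof}

\begin{proposition}[Hyperbolicity gives finite contact]\label{prop:converse}
If $(\Omega,k_\Omega)$ is Gromov hyperbolic, then $L<\infty$.
\end{proposition}

\begin{proof}
The metric $d$ satisfies \eqref{eq:gromov}. Suppose that a pair $(p,v)$ has
infinite order, and let $E=p+\C v$. The points of $E\cap\partial\Omega$ at which
$\rho|_E$ vanishes to infinite order form a nonempty compact set. Replace $p$ by
a boundary point of this set relative to $E$. Then $v\in T_p$ still holds, and
$F(R)=O(R^l)$ for every $l$. Moreover $F(r_1)>0$, since otherwise $\rho|_E$
would vanish identically near $p$.

Let $0<r<F(r_1)$. Choose a boundary point $b\in p_r+\C v$ with
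$|b-p_r|=\tau(r)$, and let $x_\sigma$ be the geodesic of
Lemma~\ref{lem:distance} from $x_0=p_r$ towards $b$. By \eqref{eq:delta},
$\delta(x_\sigma)\le|\varphi_p(x_\sigma)|=r=\delta(x_0)$. Therefore
\eqref{eq:base} gives a constant $C_1\ge0$ with
\[
 2(x_0|o)_{x_\sigma}\ge\sigma-C_1,\qquad
 2(o|x_{2\sigma})_{x_\sigma}\ge\sigma+\log\frac{\delta(x_{2\sigma})}r-C_1.
\]
Since $(x_0|x_{2\sigma})_{x_\sigma}=0$, one of the two left sides is at most
$2\delta_0$. Fix $\sigma=C_1+2\delta_0+\log5$. Then it must be the second, and
so $\delta(x_{2\sigma})\le r/5$.

By \eqref{eq:push}, the point $z=x_{2\sigma}+\frac r2\nu(p)$ satisfies
$\rho(z)\ge r/4-r/5>0$. It lies on the line $p_{r/2}+\C v$, at distance
$\theta\tau(r)$ from $p_{r/2}$, where $\theta=1-e^{-2\sigma}<1$ does not depend
on $r$. Thus $\tau(r/2)\le\theta\tau(r)$. Iterating and using
Lemma~\ref{lem:discs}, we obtain
\[
 2^{-j-1}r\le F\bigl(\tau(2^{-j}r)\bigr)\le F(\theta^jr_1)\le C_l\theta^{jl},
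 \qquad j,l\ge1.
\]
For $\theta^l<1/2$ and large $j$, this is a contradiction.
\end{proof}

\part{Estimates from a holomorphic function}\label{part:analysis}

\section{A holomorphic function adapted to the directional norm}\label{sec:H}

In this section, we construct the function on which both analytic implications
rest.

\begin{lemma}[The function $H_w$]\label{lem:H}
For each $w\in\Omega$ there is a holomorphic function $H_w$ without zeros on
$\Omega$ such that, for $z\in\Omega$,
\[
 |H_w(z)|\le\frac{96^n}{1+N_w(z-w)},\qquad\text{and}\qquad
 |H_w(z)|\ge1\quad\text{if }N_w(z-w)\le1.
\]
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_n\in A_w$ so that $|\det(a_1,\dots,a_n)|$ is as large as
possible. The determinant is nonzero because $N_w$ is a norm. By Cramer's rule,
each $a\in A_w$ is a combination of the $a_j$ with coefficients of modulus at
most one. Hence
\begin{equation}\label{eq:auerbach}
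 \max_j|a_j(v)|\le N_w(v)\le\sum_j|a_j(v)|.
\end{equation}
The domain $D_j=a_j(\Omega-w)$ is simply connected and omits $1$. It also
contains $\D$. Indeed, if it omitted a point $\zeta$ with $0<|\zeta|<1$, then
$a_j/\zeta$ would belong to $A_w$ and would give a larger determinant.

Let $g_j$ be the branch of $\sqrt{1-\zeta}$ on $D_j$ with $g_j(0)=1$. It has
positive real part on $\D$. We claim that $|1+g_j|\ge1/3$ on $D_j$. At a point
$\zeta$ where this fails, we have $|\zeta|=|1+g_j|\,|1-g_j|<7/9$. But then
$\Ree g_j(\zeta)>0$, which is absurd. The claim gives
\[
 1+|\zeta|\le1+|1+g_j|\bigl(2+|1+g_j|\bigr)\le16\,|1+g_j(\zeta)|^2,
 \qquad\zeta\in D_j.
\]
If $|\zeta|\le1$, then also $|1+g_j(\zeta)|^2\le(1+\sqrt2)^2<6$. By
\eqref{eq:auerbach}, both assertions hold for
\[
 H_w(z)=\prod_{j=1}^n\frac6{\bigl(1+g_j(a_j(z-w))\bigr)^2}.\qedhere
\]
\end{proof}

\section{Weights and subelliptic estimates}\label{sec:weights}

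In this section, we pass from the power bound to subelliptic estimates. The only
input from $L^2$ theory is the following standard form of the
Morrey--Kohn--H\"ormander inequality.

\begin{result}[{\cite[Section~2]{BS99}, \cite[Chapter~2]{Str10}}]\label{res:basic}
Let $\Omega$ be smoothly bounded and pseudoconvex, and let $1\le q\le n$. If
$\lambda\in C^2(\overline\Omega)$ is plurisubharmonic and $\lambda\le0$, then
\[
 \sideset{}{'}\sum_{|K|=q-1}\sum_{j,k}\int_\Omega e^\lambda
 \frac{\partial^2\lambda}{\partial z_j\partial\bar z_k}\,
 u_{jK}\overline{u_{kK}}\le Q(u),\qquad u\in\mathcal V_q.
\]
\end{result}

Taking $\lambda=|z|^2-C$ gives $\|u\|_2^2\le CQ(u)$. We now construct weights
adapted to the strips $S_t=\{z\in\overline\Omega:\delta(z)\le t\}$.

\begin{lemma}[Weights on a strip]\label{lem:weight}
Assume the power bound with exponent $0<\alpha<1$. For every sufficiently small
$t>0$ there is a smooth plurisubharmonic function $\lambda$ near
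$\overline\Omega$ such that $-C\le\lambda\le0$ on $\overline\Omega$, and whose
complex Hessian is at least $ct^{-2\alpha}\mathrm{Id}$ on $S_t$. The constants
do not depend on $t$.
\end{lemma}

\begin{proof}
For $p\in\partial\Omega$, put $f_p(z)=H_{p_t}(z-t\nu(p))$. By \eqref{eq:push},
this function is holomorphic and has no zeros near
$\overline\Omega\cap\overline B(p,r_1)$. Since $z-t\nu(p)-p_t=z-p$,
Lemma~\ref{lem:H}, \eqref{eq:power} and \eqref{eq:normal} give
\[
 |f_p(z)|\le C\min\{1,t^\alpha/|z-p|\},\qquad
 |f_p(p_r)|\ge1\quad(0\le r\le t).
\]
Let $R=C_2t^\alpha$, where $C_2\ge1$ is a constant so large that
$|f_p(z)|\le e^{-3}$ when $|z-p|=R$. For small $t$ we have $t<R\le r_1$. The
function
\[
 \psi_p(z)=\log|f_p(z)|+R^{-2}|z-p|^2
\]
is at most $C$ on $\overline\Omega\cap\overline B(p,R)$ and at most $-2$ on
$\overline\Omega\cap\partial B(p,R)$. Define $\lambda_p=\max\{\psi_p,-1\}$ in
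$B(p,R)$ and $\lambda_p=-1$ elsewhere. Then $\lambda_p$ is continuous and
plurisubharmonic near $\overline\Omega$, and $\lambda_p(p_r)\ge0$ for
$0\le r\le t$.

The open sets $\{\lambda_p>-1\}$ thus cover the compact set $S_t$. Choose a
finite subcover, and let $\mu$ be the maximum of the corresponding functions
$\lambda_p$. It is plurisubharmonic near $\overline\Omega$, and $-1\le\mu\le C$
on $\overline\Omega$. On the neighborhood $\{\mu>-1\}$ of $S_t$, the function
$\mu-R^{-2}|z|^2$ is locally a maximum of finitely many pluriharmonic functions,
so it is plurisubharmonic. We obtain $\lambda$ by convolving $\mu$ with a
mollifier of sufficiently small support and subtracting a constant.
\end{proof}

\begin{proposition}[Sufficiency of the power bound]\label{prop:sufficient}
The power bound with exponent $0<\alpha<1$ implies a subelliptic estimate of
every gain $0<s<\alpha$ in every degree $1\le q\le n$.
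\end{proposition}

\begin{proof}
Let $u\in\mathcal V_q$, and extend it by zero to $\C^n$. For small $t$,
Result~\ref{res:basic} and Lemma~\ref{lem:weight} give
\begin{equation}\label{eq:strip}
 \int_{S_t}|u|^2\le Ct^{2\alpha}Q(u).
\end{equation}
Let $0\le\chi\le1$ be a Lipschitz function of $\delta$ which vanishes on
$S_{t/2}$, equals one on $\Omega\setminus S_t$, and satisfies
$|\nabla\chi|\le2/t$. The form $\chi u$ has compact support in $\Omega$. So by
Plancherel's theorem its coefficients lie in $H^1(\R^{2n})$, and
\[
 \|\nabla(\chi u)\|_2^2=4Q(\chi u)
 \le CQ(u)+Ct^{-2}\int_{S_t}|u|^2\le Ct^{2\alpha-2}Q(u).
\]
Splitting $u=\chi u+(1-\chi)u$ and using \eqref{eq:strip} again, we get
\[
 \int_{|\xi|\ge1/t}|\widehat u(\xi)|^2\,d\xi
 \le2t^2\|\nabla(\chi u)\|_2^2+2\|(1-\chi)u\|_2^2\le Ct^{2\alpha}Q(u).
\]
We apply this with $t=2^{-j}$ to the shell $2^j\le|\xi|<2^{j+1}$ for all large
$j$, and we use $\|u\|_2^2\le CQ(u)$ for the remaining frequencies. Since
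$\sum_j2^{2j(s-\alpha)}<\infty$, it follows that
$\|u\|_{H^s(\Omega)}^2\le\|u\|_{H^s(\R^{2n})}^2\le CQ(u)$.
\end{proof}

\part{The three conditions}\label{part:three}

\section{Necessity of the power bound and the proof of
Theorem~\ref{thm:main}}\label{sec:necessity}

In this section, we recover the power bound from a subelliptic estimate, and we
then put the implications together.

\begin{proposition}[Necessity of the power bound]\label{prop:necessary}
A subelliptic estimate of positive gain in degree one implies the power bound
with some exponent $\alpha>0$.
\end{proposition}

\begin{proof}
Let $s$ be the gain. By the Sobolev embedding theorem,
$H^s(\Omega)\subset L^\beta(\Omega)$ for some $2<\beta<\infty$. Fix
$0<\alpha<\frac12-\frac1\beta$. The function $\delta^{-a}$ is integrable for
$a<1$. Hence H\"older's inequality, the subelliptic estimate and
$\|u\|_2^2\le CQ(u)$ give
\begin{equation}\label{eq:weighted}
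 \|\delta^{-\alpha}u\|_2^2\le C\|u\|_{L^\beta}^2\le CQ(u),
 \qquad u\in\mathcal V_1.
\end{equation}
Fix $w\in\Omega$ and a unit vector $v$. Put
\[
 \omega=\sum_jv_j\,d\bar z_j,\qquad f=H_w^{n+1},\qquad
 g(z)=\max\{0,1-2N_w(z-w)\}.
\]
The function $g$ is Lipschitz, and its support is a compact subset of the ball
$\{z:N_w(z-w)<1\}\subset\Omega$. Let $V$ be the volume of this ball. By
homogeneity,
\begin{equation}\label{eq:polar}
 \int_{\C^n}\Phi\bigl(N_w(z-w)\bigr)=2nV\int_0^\infty\Phi(t)\,t^{2n-1}\,dt
 \qquad(\Phi\ge0).
\end{equation}

Let $u$ be the orthogonal projection of $g\omega$ onto $\ker\ddbar$. The
difference $g\omega-u$ is orthogonal to the range of $\ddbar$, so it lies in
$\ker\ddbar^*$. Thus $u\in\mathcal V_1$, $\ddbar u=0$ and
$\ddbar^*u=\ddbar^*(g\omega)=-\sum_jv_j\,\partial g/\partial z_j$. The
derivatives of $g$ along $v$ and $iv$ are bounded by $2N_w(v)$, so
\[
 Q(u)\le4N_w(v)^2V.
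\]
Next, Lemma~\ref{lem:H}, \eqref{eq:growth} and \eqref{eq:polar} give
\[
 \|\delta^\alpha f\|_2^2
 \le C\delta(w)^{2\alpha}\int_{\C^n}\bigl(1+N_w(z-w)\bigr)^{2\alpha-2n-2}
 \le C\delta(w)^{2\alpha}V.
\]
Finally, $g$ is invariant under the rotations $z\mapsto w+e^{i\theta}(z-w)$. By
the mean-value property, $\int fg=f(w)\int g$. Here $|f(w)|\ge1$, and
$\int g=cV$ by \eqref{eq:polar}. Since $f\omega\in\ker\ddbar$, we conclude from
\eqref{eq:weighted} that
\[
 cV\le|(f\omega,g\omega)|=|(f\omega,u)|
 \le\|\delta^\alpha f\|_2\,\|\delta^{-\alpha}u\|_2
 \le C\delta(w)^\alpha N_w(v)\,V.
\]
Dividing by $V$ gives \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (ii) holds, then no line has infinite order of contact, so $L<\infty$.
Conversely, let $L<\infty$. By Proposition~\ref{prop:depths} and
Lemma~\ref{lem:type}, the type is at most $L$ at every point, and some line has
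order of contact exactly $L$. Hence (ii) is equivalent to $L<\infty$, and in
that case $M$ exists and equals $L$. Propositions~\ref{prop:hyp}
and~\ref{prop:converse} now show that (i) and (ii) are equivalent.

Under (ii), the power bound holds with exponent $1/M\le1/2$.
Proposition~\ref{prop:sufficient} then gives every gain $0<s<1/M$ in every
degree, and in particular (iii). Under (iii), Proposition~\ref{prop:necessary}
and Lemma~\ref{lem:type} give (ii).
\end{proof}

\end{document}
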